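\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\mb}{\mathbb}
\newcommand{\kk}{\mathfrak k}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Fix}{Fix}

\title[Franks' dichotomy via generating functions]{Franks' dichotomy for toric manifolds via generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a finite-dimensional proof of a theorem of Bai and Xu: a Hamiltonian diffeomorphism of a compact symplectic toric manifold whose homological number of fixed points exceeds the total Betti number has infinitely many periodic points. The proof uses generating functions, the classical Smith inequality, and linear algebra over a discrete valuation ring. The uniform estimate that was previously derived from mirror symmetry and semisimplicity is obtained here from the fact that all iterates lift to maps supported in one ball of a vector space.
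\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Franks \cite{Franks} showed that an area-preserving diffeomorphism of the two-sphere with three periodic points has infinitely many. Hofer and Zehnder \cite[p.~263]{HZ} conjectured that, in any dimension, a fixed point beyond those required by the Arnold conjecture has the same effect. Shelukhin \cite{Shelukhin} proved a homological version for monotone manifolds with semisimple quantum homology, and Bai and Xu \cite{BX} proved it for all toric manifolds. This paper gives an elementary proof of the latter result.

Let $b_X$ be the total Betti number of $X$. For a Hamiltonian diffeomorphism $\phi$ with isolated fixed points put
\[
N(\phi)=\sum_{x\in\Fix(\phi)}\dim HF^{\rm loc}(\phi,x;\mb Q).
\]
The coefficients are those of \cite[Section 8]{BX}.

\begin{thma}\label{thm:main}
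Let $X$ be a compact symplectic toric manifold and let $\phi$ be a Hamiltonian diffeomorphism of $X$ with isolated fixed points. If $N(\phi)>b_X$, then $\phi$ has a simple periodic point of period $p$ for every sufficiently large prime $p$. In particular it has infinitely many simple periodic points.
\end{thma}

We assume neither nondegeneracy of $\phi$ nor any positivity or rationality of the symplectic class.

\subsection{Vortices vs.\ generating functions}

\subsubsection{The Floer-theoretic proofs}

Shelukhin's argument plays two estimates against each other. Semisimplicity bounds the finite bars of all iterates uniformly, while a Smith inequality forces them to grow. A variant of the second half is given in \cite{CGG}, and the semipositive case is treated in \cite{AL}. For toric manifolds, Bai and Xu construct a bulk-deformed vortex Floer theory together with its local and $\mb Z/p$-equivariant versions. They prove semisimplicity by means of quasimap Fukaya algebras and a closed-open map, and then transfer it to large characteristic. The integral Floer theory of \cite{BXfound} offers another setting for Shelukhin's argument, as remarked in \cite{BSWX}, but there semisimplicity remains a hypothesis.

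\subsubsection{Generating functions}

Givental \cite{Givental} studied fixed points on toric manifolds with Chaperon's broken geodesics \cite{Chaperon} and Lagrange multipliers. Building on this and on Th\'eret \cite{Theret}, Allais \cite{Allais1,Allais2} proved the homological Hofer--Zehnder conjecture for projective and weighted projective spaces, applying Smith theory directly to sublevel sets. His work is the closest to ours in method. It treats quotients by a circle, where there is one multiplier and the lift can be taken homogeneous.

We treat a torus of any rank and use a compactly supported lift. Our proof involves no holomorphic curves, bulk deformations, product structures or semisimplicity, and it uses no result of \cite{BX}. Local Floer homology enters only to translate the hypothesis of Theorem \ref{thm:main} into a statement about critical points.

\subsection{Outline of the proof}

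We keep Shelukhin's two-part strategy. Let $p$ be an odd prime such that $\Fix(\phi^p)$ is finite. In Section \ref{sec:homology} we attach to $\phi^p$ a number $\eps>0$, bounded above independently of $p$, a ring $O=\mb F[[T]]$ of characteristic $p$, and $O$-modules $\bH_n(G_p)$ for $n\ge1$. They stand in for the Floer homology of $\phi^p$ in an action window of length $n\eps$.

\subsubsection{The uniform estimate}

The first theorem says that at most $b_X$ generators survive a shift of bounded size.

\begin{thma}\label{thm:depth}
There is a constant $C$, independent of $p$, such that for some integer $c\geq 0$ with $c\eps\le C$ and all $n$,
\[
\len\, T^c\,\bH_n(G_p)\le b_X\,n .
\]
\end{thma}

This is where the new argument lies. Write $X$ as a quotient of $\mb C^N$ by a torus $K$. All iterates of a lift of $\phi$ are supported in one ball. It follows that, up to an error controlled by the radius, the action function of $\phi^p$ is the sum of the action function of the identity and a function $S$ of separate variables. It also follows that $S(\eta)-S(\eta')$ is a quadratic form up to such an error. Hence the equivariant complex of $S$ is nearly invertible over $H^*(BK)$, and tensoring with it cannot create long bars.

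Bounds in terms of a ball containing the support go back to Viterbo \cite{Viterbo}. The use of the inverse map to bound boundary depth is due to Kislev and Shelukhin \cite{KS}, and a related comparison of fibres appears in \cite{GV}. An exact tensor product formula for the quantum cohomology of monotone quotients is studied in \cite{PT}.

\subsubsection{Growth under iteration}

Call an odd prime $p$ \emph{idle} if $\Fix(\phi^p)=\Fix(\phi)$ and no $d\phi_x$, $x\in\Fix(\phi)$, has a primitive $p$-th root of unity as an eigenvalue.

\begin{thma}\label{thm:growth}
There is $\eps_0>0$, independent of $p$, with the following property. If $p$ is idle and $n\eps\le p\eps_0$, then $\bH_n(G_p)$ is a free $O/T^n$-module of rank at least $N(\phi)$.
\end{thma}

As in \cite{Allais1}, the source of this growth is the classical Smith inequality. When $N(\phi)>b_X$, Theorems \ref{thm:depth} and \ref{thm:growth} together bound the idle primes.

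\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:geom} writes down the action functions.
\item Section \ref{sec:alg} contains the algebra that replaces semisimplicity.
\item Section \ref{sec:homology} defines the modules $\bH_n$, and Section \ref{sec:local} identifies the contribution of a fixed point.
\item Theorems \ref{thm:depth}, \ref{thm:growth} and \ref{thm:main} are proved in Sections \ref{sec:depth}, \ref{sec:smith} and \ref{sec:proof}.
\end{itemize}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Toric manifolds as symplectic quotients}

Let $V=\mb C^N$ with $\omega(z,z')=\operatorname{Im}\sum\bar z_jz_j'$. By Delzant's theorem \cite{Delzant}, $X=\mu^{-1}(\tau)/K$ for a subtorus $K\subset(S^1)^N$ acting freely on $\mu^{-1}(\tau)$. Here $\kk\subset\mb R^N$ is the Lie algebra of $K$, $\tau\in\kk^*$, and
\[
\exp\xi=\operatorname{diag}(e^{2\pi i\xi_j}),\qquad \langle\mu(z),\xi\rangle=\pi\sum_j\xi_j|z_j|^2 .
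\]
Since $X$ is compact, $\mu^{-1}(0)=\{0\}$ and $\tau\ne0$. A basis of the lattice $\Gamma=\kk\cap\mb Z^N$ identifies $K$ with $(S^1)^r$.

Pull back a Hamiltonian generating $\phi$ to $\mu^{-1}(\tau)$ and extend it to a $K$-invariant Hamiltonian supported in a ball $\{|z|\le\rho\}$. Its time-one map $\Phi$ commutes with $K$, preserves $\mu$ and covers $\phi$. Write $\Phi=\Phi_{m_1}\cdots\Phi_1$, where $m_1$ is odd and the factors are $C^1$-small, equivariant and supported in the same ball. These choices are made once, before $p$.

We also fix a reference map $\phi_0$, a small generic element of the torus acting on $X$. It has exactly $b_X$ fixed points, all nondegenerate, and a lift $\Phi_0$ of the same kind which is $C^1$-small.

\subsection{Discrete orbits}

A $C^1$-small, compactly supported, equivariant symplectomorphism $\Psi$ of $V$ is generated by the compactly supported invariant function $f$ with
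\[
df(w)=\omega(\,\cdot\,,\Psi z-z),\qquad w=\tfrac12(z+\Psi z).
\]
Conversely, every $C^2$-small such function generates such a map. Let $m$ be odd, let $f_1,\dots,f_m$ generate $\Psi_1,\dots,\Psi_m$, and put $\Psi=\Psi_m\cdots\Psi_1$.

Every $w\in V^m$ is the sequence of midpoints $w_a=\frac12(z_a+z_{a+1})$ of a \emph{chain} $z_1,\dots,z_{m+1}$, in which $z_1$ may be chosen freely. Define
\begin{gather*}
\ell(w)=w_1-w_2+\dots+w_m=\tfrac12(z_1+z_{m+1}),\\
Q(w)=\tfrac12\sum_{a=1}^m\omega(z_a,z_{a+1})-\tfrac12\omega(z_1,z_{m+1}),\qquad
F(w)=\sum_{a=1}^m f_a(w_a)-Q(w).
\end{gather*}
A telescoping sum gives
\begin{equation}\label{eq:dQ}
dQ=\sum_a\omega(dw_a,z_{a+1}-z_a)-\omega(d\ell,z_{m+1}-z_1).
\end{equation}
So $Q$ does not depend on the choice of $z_1$, and it is unchanged when one vector is added to all the $w_a$.

\begin{lemma}\label{lem:F}
A point $w$ is critical for $F$ along the fibre of $\ell$ if and only if it comes from a chain with $z_{a+1}=\Psi_az_a$ for all $a$. These points are cut out transversally, and at them $dF=\omega(d\ell,\Psi z_1-z_1)$.
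\end{lemma}

\begin{proof}
Define $z_a^-$ by $w_a=\frac12(z_a^-+\Psi_az_a^-)$, and take the chain with $z_1=z_1^-$. By \eqref{eq:dQ},
\[
dF=2\sum_a\omega(dw_a,z_a-z_a^-)+\omega(d\ell,z_{m+1}-z_1).
\]
The term $a=1$ vanishes. Hence $dF$ vanishes on $\ker\ell$ exactly when $z_a=z_a^-$ for $a=2,\dots,m$. Since $z_a$ depends only on $w_1,\dots,w_{a-1}$ and $w_a\mapsto z_a^-$ is a diffeomorphism, this system is triangular and regular.
\end{proof}

Put $W=\ker\ell$ and write $w_a=v+\eta_a$ with $v=\ell(w)$ and $\eta\in W$. Then
\begin{equation}\label{eq:Fv}
F(v,\eta)=\sum_af_a(v+\eta_a)-Q(\eta).
\end{equation}
The form $Q$ is Hermitian, and it is nondegenerate on $W$ by the case $f_a=0$ of the lemma.

\subsection{Lagrange multipliers}

The rotation $\exp\xi$ is generated by $\sum_j\tan(\pi\xi_j)|v_j|^2$. This has poles on the \emph{walls} $\xi_j=k$, $k\in\frac12+\mb Z$, and we cancel each pole with one new variable $y_{jk}\in\mb C$, on which $K$ acts as it does on $v_j$. Fix a smooth function $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Put
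\begin{gather*}
\hat y_{jk}=y_{jk}+\frac{\chi(k-\xi_j)}{k-\xi_j}\,v_j,\\
P(v,y,\xi)=\tau(\xi)-\sum_j\tan(\pi\xi_j)|v_j|^2+\frac1\pi\sum_{j,k}(k-\xi_j)|\hat y_{jk}|^2 .
\end{gather*}
As $\tan\pi\xi_j-1/\pi(k-\xi_j)$ is smooth near $\xi_j=k$, the function $P$ extends smoothly across the walls.

Only finitely many of the new variables are used at a time. A \emph{truncation} is a bounded convex open set $B\subset\kk$ together with a finite set $J$ of pairs $(j,k)$, containing each pair with $|k-\xi_j|<\frac12$ for some $\xi\in B$. We take $\xi\in B$ and $y\in\mb C^J$. A variable added to $J$ contributes only the term $\frac1\pi(k-\xi_j)|y_{jk}|^2$, whose sign is constant over $B$.

\begin{lemma}\label{lem:P}
The set $\{\partial_yP=0\}$ is cut out transversally. It is parametrized by $(z,\xi)\in V\times B$, linearly in $z$, and on it
\[
v=\tfrac12(z+\exp(\xi)z),\qquad \partial_vP=-\omega(\,\cdot\,,\exp(\xi)z-z),\qquad\partial_\xi P=\tau-\mu(z).
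\]
\end{lemma}

\begin{proof}
Off the walls the equation is $\hat y=0$. The first formula then defines $z$, with $|z_j|=|v_j/\cos\pi\xi_j|$, and the other two follow by differentiating. Near the wall $\xi_j=k$ the equation for $y_{jk}$ is $v_j+(k-\xi_j)y_{jk}=0$. This equation is regular, and it makes $z_j$ a smooth nonvanishing multiple of $y_{jk}$. The formulas extend by continuity.
\end{proof}

\subsection{Action functions}

On $Y=V^m\times\mb C^J\times B$ define the $K$-invariant function
\[
G(w,y,\xi)=F(w)+P(\ell(w),y,\xi).
\]
We use three instances:
\begin{itemize}
\item $G_1$, for the factorization of $\Phi$;
\item $G_p$, for its $p$-fold repetition, so that $m=pm_1$ and $\Psi=\Phi^p$;
\item $G_0=f_0+P$, for $m=1$ and $\Psi=\Phi_0$. We may assume $|f_0|\le1$.
\end{itemize}
Let $\psi$ be the map of $X$ covered by $\Psi$. It is always assumed to have finitely many fixed points.

By Lemmas \ref{lem:F} and \ref{lem:P}, the critical points of $G$ correspond to the pairs $(z,\xi)$ with
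\[
\mu(z)=\tau,\qquad\Psi z=\exp(\xi)z.
\]
They form isolated free $K$-orbits. An element $\gamma\in\Gamma$ acts by sending $\xi$ to $\xi+\gamma$ and renaming $y_{jk}$ as $y_{j,k+\gamma_j}$. This permutes the truncations isometrically and adds $\tau(\gamma)$ to $G$. The $\Gamma$-classes of critical orbits correspond to the fixed points of $\psi$. So the set $\Xi(G)\subset\kk$ of their $\xi$-coordinates is a finite union of cosets of $\Gamma$.

\begin{lemma}\label{lem:PS}
\begin{enumerate}
\item In each truncation the set $\{|\nabla G|\le1\}$ is bounded.
\item Outside any $\Gamma$-invariant neighbourhood of $\Xi(G)$, the function $|\nabla G|$ has a positive lower bound independent of the truncation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $G=\sum f_a+\tau(\xi)+q(w,y,\xi)$, where $q$ is a Hermitian form in $(w,y)$ and the other terms have bounded gradient. Suppose an unbounded sequence has bounded gradient. After rescaling $(w,y)$, a subsequence converges to a critical point of $q$, in all variables including $\xi$, with $(w,y)\ne0$. Lemmas \ref{lem:F} and \ref{lem:P} with $f_a=0$ and $\tau=0$ give $\mu(z)=0$. Thus $z=0$ and $(w,y)=0$, a contradiction.

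(2) Suppose $\nabla G\to0$ along a sequence. Translating by $\Gamma$, we may assume that $\xi$ converges. Fix a truncation around the limit. Each variable outside it satisfies $|y_{jk}|\le\pi|\nabla_{y_{jk}}G|$, and these variables affect the rest of the gradient only by $O(\sum|y_{jk}|^2)$. So we may discard them. By (1) a subsequence then converges to a critical point, and the limit of $\xi$ lies in $\Xi(G)$.
\end{proof}

\section{Algebraic preliminaries}\label{sec:alg}

Let $\mb F$ be an infinite field, $O=\mb F[[T]]$ and $R=O[u_1,\dots,u_r]$. A \emph{complex} is a $\mb Z/2$-graded differential $R$-module. The words ``torsion'' and ``length'' refer to $O$. A complex $M$ is \emph{extended} if its underlying module has the form $M_0\otimes_OR$. In that case $M\otimes_R-$ preserves bounded exact sequences of torsion-free modules.

Let $O'$ be the ring of integers in a finite extension of $\mb F((T))$ and let $x\in(O')^r$. We write $O'_x$ for $O'$ with $u_\nu$ acting by $x_\nu$, and $E_x$ for the $T$-adic completion of $E\otimes_RO'_x$. On extended complexes the functor $-\otimes_RO'_x$ preserves quasi-isomorphisms, since it is computed by the Koszul complex of the regular sequence $u_\nu-x_\nu$.

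\begin{defn}
A torsion-free extended complex $E$ has \emph{defect at most $c$} if, for all $O'$ and $x$, we have $H(E_x)\cong O'\oplus\mathcal T$ with $O'$ in even degree and $T^c\mathcal T=0$.
\end{defn}

\begin{prop}\label{prop:alg}
There is an integer $A=A(g,r)$ with the following property. Let $M$ be an extended complex killed by a power of $T$, such that $H(M)$ is generated over $O$ by $g$ elements. If $E$ has defect at most $c$, then
\[
\len\,T^{Ac}H(M\otimes_RE)\le\len H(M).
\]
\end{prop}

\begin{proof}
The idea is to replace $R$ by a quotient $R'$ of bounded rank over $O$, over which $E$ is nearly free of rank one.

\emph{Step 1: the ring $R'$.} By Cayley--Hamilton there are monic polynomials $\zeta_\nu$ of degree $g$ over $O$ with $\zeta_\nu(u_\nu)H(M)=0$. Let $Z$ be a torsion-free complex. The K\"unneth sequence over $O$ shows that $\zeta_\nu(u_\nu)^2$, acting through $M$, kills $H(M\otimes_OZ)$. The Koszul complex of the operators $u_\nu\otimes1-1\otimes u_\nu$ resolves $Z$ by $r+1$ terms, each a direct sum of copies of $R\otimes_OZ$. Applying $M\otimes_R-$, we see that $\zeta_\nu(u_\nu)^{2r+2}$ kills $H(M\otimes_RZ)$.

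Let $R'$ be the quotient of $R$ by these $r$ elements. It is free over $O$ of rank $d=((2r+2)g)^r$. Dividing by the $r$ elements one at a time, each long exact sequence breaks into short ones. Thus for $Z=R$ and for $Z=E$:
\begin{equation}\label{eq:copies}
H(M\otimes_RZ\otimes_RR')\text{ is an iterated extension of $2^r$ copies of }H(M\otimes_RZ).
\end{equation}

\emph{Step 2: a near generator.} Extend scalars to a ring $O'$ over which the $\zeta_\nu$ split. This multiplies all lengths by the same factor, so we keep writing $O$. Call $x$ a \emph{root} if $\zeta_\nu(x_\nu)=0$ for all $\nu$. Products of linear factors give a filtration of $R'$ by ideals with $d$ successive quotients $O_x$, where the $x$ are roots. Any root can be made to occur as the top quotient.

Let $E'$ be the completion of $E\otimes_RR'$. It inherits a filtration with quotients $E_x$. Since $T^c$ kills the odd homology of each $E_x$, the cokernel of
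\[
H_{\rm even}(E')\longrightarrow H_{\rm even}(E_x)/\text{torsion}\cong O
\]
is killed by $T^{cd}$, for every root $x$. The classes whose image does not divide $T^{cd}$ therefore form a proper $\mb F$-subspace. As $\mb F$ is infinite, some class avoids these subspaces for all roots at once.

A cycle representing this class defines an $R'$-linear chain map $R'\to E'$. Its cone is filtered by $d$ cones $Z_x$ of maps $O_x\to E_x$, and $T^{c(d+1)}$ kills $H(Z_x)$. We have $M\otimes_RZ_x=(M\otimes_RO_x)\otimes_OZ_x$, so by K\"unneth $T^{2c(d+1)}$ kills the homology of this complex. Put $A=2d(d+1)$. Since a power of $T$ kills $M$, completion does not affect tensor products with $M$. We conclude that $T^{Ac}$ kills the cokernel of
\[
H(M\otimes_RR')\longrightarrow H(M\otimes_RE\otimes_RR').
\]

\emph{Step 3: counting.} The quantity $\len T^{Ac}(-)$ is superadditive in short exact sequences. Using \eqref{eq:copies} twice,
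\begin{align*}
2^r\len T^{Ac}H(M\otimes_RE)&\le\len T^{Ac}H(M\otimes_RE\otimes_RR')\\
&\le\len H(M\otimes_RR')=2^r\len H(M).\qedhere
\end{align*}
\end{proof}

\section{Generating function homology}\label{sec:homology}

From now on $p$ is an odd prime with $\Fix(\phi^p)$ finite. Homology has coefficients in $\Bbbk=\overline{\mb F}_p$ unless we say otherwise.

\subsection{Equivariant chains}

For a manifold $U$ let $I(U)$ be the complex of compactly supported integral currents, tensored with $\Bbbk$. It computes singular homology, also for pairs of open sets \cite{FF}. We use currents because their products are strictly associative and graded commutative.

If $K$ acts on $U$, let $\lambda_\nu$ be the operator that sweeps a current along the $\nu$-th circle of $K$. These operators square to zero and anticommute with each other and with $\partial$. Following the chain-level Cartan model of \cite{GKM,AFP}, put
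\[
C(U)=I(U)\otimes\Bbbk[u_1,\dots,u_r],\qquad d=\partial+\sum_\nu u_\nu\lambda_\nu,\qquad\deg u_\nu=-2.
\]
For an invariant open subset $U'$ put $C(U,U')=C(U)/C(U')$, with homology $H^K(U,U')$. We need three properties.

\begin{enumerate}
\item[(C1)] A homogeneous $\Bbbk[u]$-linear chain map between such complexes is a quasi-isomorphism if it is one modulo $(u_1,\dots,u_r)$. Indeed the $u$-adic filtration is finite in each degree. This gives excision and homotopy invariance. It also shows that the product with a ball in a unitary representation $\mb C^s$ is an isomorphism from $H^K(U,U')$ to $H^K\big((U,U')\times(\mb C^s,\mb C^s\setminus0)\big)$.

\item[(C2)] If $K$ acts freely, then $H^K(U,U')\cong H(U/K,U'/K)$ up to a shift. The map takes a current to its preimage, which all $\lambda_\nu$ kill. It is an isomorphism over a ball in $U/K$, hence in general by Mayer--Vietoris.

\item[(C3)] There is a natural quasi-isomorphism $C(U_1)\otimes_{\Bbbk[u]}C(U_2)\to C(U_1\times U_2)$, and likewise for pairs. It commutes with products by invariant balls.
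\end{enumerate}

To see (C3), let $\lambda_\nu'$, $\lambda_\nu''$ and $\lambda_\nu$ be the sweeps on $U_1\times U_2$ for the first, the second and the diagonal action. Let $t_\nu$ be the sweep along a triangle in the $\nu$-th two-torus $S^1\times S^1\subset K\times K$, chosen so that $[\partial,t_\nu]=\lambda_\nu'+\lambda_\nu''-\lambda_\nu$. A current of dimension three on a two-torus vanishes, so $t_\nu[\partial,t_\nu]=0$. Hence the cross product followed by $\prod_\nu(1+u_\nu t_\nu)$ is a chain map. Modulo $u$ it is the ordinary K\"unneth map, and (C1) applies.

\subsection{Action windows}

Let $\alpha\le\beta$ be continuous functions of $\xi\in\kk$. Each truncation gives a complex $C(\{G<\beta\},\{G<\alpha\})$. To pass from $(B,J)$ to a larger truncation, multiply a chain by a large disc in each new variable whose coefficient is negative over $B$, and by the origin in the other new variables. Modulo chains in $\{G<\alpha\}$ the result does not depend on the radii. These maps form a direct system. Let $C(G;\alpha,\beta)$ be its $\mb Z/2$-graded limit and $H(G;\alpha,\beta)$ its homology. Triples $\alpha\le\alpha'\le\beta$ give long exact sequences.

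For fixed $B$ the maps of the system are quasi-isomorphisms. For a positive variable this is clear. For a negative one, rescale the coefficient to $-1$ and note that $\{G-|y|^2<\beta\}$ includes as a homotopy equivalence into $(\{G<\beta\}\times\mb C)\cup(Y\times(\mb C\setminus0))$; the same holds for $\alpha$, and (C1) applies. So if $\beta-\alpha$ has compact support, any truncation with $B$ containing the support computes $H(G;\alpha,\beta)$.

We write $D\oplus D'$ for the function $D(x)+D'(x')$. The definition above also applies to $G\oplus D$, where $D$ is an invariant, locally bounded, upper semicontinuous function on a unitary representation.

\subsection{Morse inequalities}

For a critical orbit $\oo$ let $h(\oo)$ be the dimension of the local homology of $G$ at the isolated critical point $\oo$ of the quotient by $K$. It is finite \cite{GM} and independent of the truncation. Put
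\[
h(G;\alpha,\beta)=\sum_{\oo\subset\{\alpha<G<\beta\}}h(\oo),\qquad N(G)=\sum_{\oo\bmod\Gamma}h(\oo).
\]
Call a locally Lipschitz function of $\xi$ \emph{tame} for $G$ if its pointwise Lipschitz constant at $\xi$ is at most $\frac12|\nabla G|$ at all points over $\xi$, in all truncations. Call $\alpha\le\beta$ a \emph{compact window} if both functions are tame, $\beta-\alpha$ has compact support, and no critical point satisfies $G=\alpha$ or $G=\beta$.

\begin{lemma}\label{lem:morse}
Let $\alpha\le\beta$ be a compact window.
\begin{enumerate}
\item We have $\dim H(G;\alpha,\beta)\le h(G;\alpha,\beta)$.
\item If no gradient trajectory joins two different critical orbits in the window, then equality holds. Moreover the ordinary homology of the pair $(\{G<\beta\},\{G<\alpha\})$ then has dimension $2^rh(G;\alpha,\beta)$.
\item There is $\eps_0(G)>0$ such that (2) applies whenever $\beta-\alpha\le\eps_0(G)$.
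\end{enumerate}
\end{lemma}

\begin{proof}
Along the negative gradient flow, $G-\alpha$ and $G-\beta$ decrease at least half as fast as $G$. The window lies over a compact subset of $B$, and Lemma \ref{lem:PS}(1) gives the Palais--Smale condition there. So the two sublevel sets serve as an index pair for the critical orbits in the window and the trajectories between them. Each orbit has a neighbourhood $K\times(\text{slice})$. It therefore contributes $h(\oo)$ to $H^K$, by (C2), and $2^rh(\oo)$ to ordinary homology. Now (1) and (2) are the usual Morse relations \cite{Chang}.

For (3), consider a trajectory joining two different critical orbits. If both lie over the same point of $\Xi(G)$, then $G$ drops by one of finitely many positive numbers. Otherwise $\xi$ crosses a spherical shell of fixed width around a point of $\Xi(G)$, on which Lemma \ref{lem:PS}(2) bounds $|\nabla G|$ from below. In both cases $G$ drops by at least a constant $2\eps_0(G)>0$ independent of the truncation. Then $G-\alpha$ drops by at least $\eps_0(G)$, so the trajectory does not fit in the window.
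\end{proof}

\subsection{The Novikov module}\label{subsec:novikov}

We make the periods discrete without moving any critical point, by a device familiar from Morse--Novikov theory.

Let $\Xi=\Xi(G_p)\cup\Xi(G_0)$. It contains $p\,\Xi(G_1)+\Gamma$. Take disjoint balls of equal radius around the points of $\Xi$. Choose a smooth $\Gamma$-equivariant map $\Pi:\kk\to\kk$ that is the identity outside the balls, preserves each ball, and collapses a neighbourhood of each centre to that centre. By Lemma \ref{lem:PS}(2) there is $\kappa>0$ such that, for every $2\kappa$-Lipschitz function $\beta$ on $\kk$:
\begin{itemize}
\item $\beta\circ\Pi$ is tame for $G_p$ and for $G_0$;
\item $\xi\mapsto p^{-1}\beta(\Pi(p\xi+\gamma))$ is tame for $G_1$, for all $\gamma\in\Gamma$.
\end{itemize}
Call $\beta\circ\Pi$ \emph{slow} if $\beta$ is $\kappa$-Lipschitz.

Choose $\tau'\in\kk^*$ with rational periods and $|\tau-\tau'|\le\kappa$, and write $\tau'(\Gamma)=\eps\mb Z$. Fix $\gamma_*\in\Gamma$ with $\tau(\gamma_*)\ne0$, independently of $p$. Taking $\tau'$ close enough to $\tau$, we have
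\begin{equation}\label{eq:eps}
0<\eps\le2|\tau(\gamma_*)|.
\end{equation}
For $G=G_p$ or $G_0$ put $\wt G=G-\vartheta$, where $\vartheta=(\tau-\tau')\circ\Pi+\text{const}$. Then $\gamma\in\Gamma$ adds $\tau'(\gamma)$ to $\wt G$. So the critical values of $\wt G$ form finitely many cosets of $\eps\mb Z$, and we choose the constant so that $0$ is not among them. A window $(\alpha,\beta)$ for $\wt G$ means the window $(\vartheta+\alpha,\vartheta+\beta)$ for $G$. It has tame ends if $\alpha$ and $\beta$ are slow.

Let $\alpha\le\beta$ be bounded slow functions whose graphs avoid the critical points. For $L$ outside a countable set, the function
\begin{equation}\label{eq:exhaust}
\beta_L=\max\big(\alpha,\min(\beta,\,L-\kappa|\Pi|)\big)
\end{equation}
is slow and forms a compact window with $\alpha$. Since chains have compact support, $H(\wt G;\alpha,\beta)=\varinjlim_LH(\wt G;\alpha,\beta_L)$.

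Write $\Gamma=\Gamma_0\oplus\mb Z\gamma_1$ with $\Gamma_0=\ker\tau'|_\Gamma$ and $\tau'(\gamma_1)=-\eps$.

\begin{lemma}\label{lem:thin}
Let $s<t$ be regular values of $\wt G$ with at most one critical value between them. If $t-s$ is small, then $H(\wt G;s,t)$ is a free $\Bbbk[\Gamma_0]$-module. Its rank is the sum of $h(\oo)$ over the $\Gamma_0$-classes of critical orbits in the window.
\end{lemma}

\begin{proof}
The slow function $\beta=\max(s,\,t-\kappa\operatorname{dist}(\Pi(\xi),\Xi))$ is $\Gamma$-invariant and equals $t$ near $\Xi$. For $t-s$ small, it equals $s$ outside a compact subset of each ball. There is no critical point between $\beta$ and $t$, so $H(\wt G;\beta,t)=0$ by \eqref{eq:exhaust} and Lemma \ref{lem:morse}(1). Hence $H(\wt G;s,t)=H(\wt G;s,\beta)$. This is a direct sum over the balls, which $\Gamma_0$ permutes freely. Lemma \ref{lem:morse}(2) computes each summand, because $\wt G$ decreases strictly along nonconstant trajectories.
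\end{proof}

Let $\mb F$ be the fraction field of $\Bbbk[\Gamma_0]$, and let $O$ and $R$ be as in Section \ref{sec:alg}. Define
\[
\bC_n(G)=C(\wt G;-n\eps,0)\otimes_{\Bbbk[\Gamma_0]}\mb F,\qquad\bH_n(G)=H(\bC_n(G)).
\]
The element $T$ acts by $\gamma_1$, which lowers the window by $\eps$, followed by the natural map back to the original window. Thus $\bC_n$ is an extended complex killed by $T^n$, with $\bC_n/T^j=\bC_j$ and $T^j\bC_n\cong\bC_{n-j}$.

\begin{lemma}\label{lem:size}
The module $\bH_n(G)$ has length at most $nN(G)$ and is generated by $2N(G)$ elements.
\end{lemma}

\begin{proof}
Each $\Gamma$-class of critical orbits contains exactly one $\Gamma_0$-class in the window $(-\eps,0)$. Subdividing this window and using Lemma \ref{lem:thin} gives $\dim_{\mb F}\bH_1\le N(G)$. The bound on the length follows by induction. Multiplication by $T$ factors as $\bH_n\to\bH_{n-1}\to\bH_n$, and the kernel of each map is a quotient of $\bH_1$. So $\dim\ker T\le2N(G)$. For a module of finite length, $\dim\ker T$ is the minimal number of generators.
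\end{proof}

\section{Local theory}\label{sec:local}

Consider two Lagrangian germs with an isolated intersection point. Choose a Darboux chart to $T^*\mb R^d$ in which both are graphs of differentials. The difference of the two primitives is a \emph{local generating function} of the pair. Two function germs are \emph{stably equivalent} if they agree after changes of coordinates and addition of constants and of nondegenerate quadratic forms in new variables. Stable equivalence preserves the nullity of the Hessian, and it preserves local homology up to a shift. We quote two facts.

\begin{enumerate}
\item[(L1)] The stable equivalence class of a local generating function does not depend on the chart. This is due to Golubitsky and Guillemin \cite{GoGu} for tangent germs and to Offen \cite{Offen} in general.

\item[(L2)] For an isolated fixed point $x$ of a Hamiltonian diffeomorphism $\psi$, the group $HF^{\rm loc}(\psi,x)$ is, up to a shift, the local homology of a local generating function of the graph of $\psi$ and the diagonal.
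\end{enumerate}

Fact (L2) is clear if $x$ is nondegenerate. If $d\psi_x$ is unipotent it is proved in \cite[Section 3]{Ginzburg} and \cite[Section 3]{GG}. Any germ can be deformed to a product of these two kinds with $x$ uniformly isolated \cite[Section 4]{GG}, and both groups are invariant under such deformations and obey the K\"unneth formula. These arguments work over any field.

\begin{lemma}\label{lem:reduce}
Suppose a coisotropic submanifold contains one of the two Lagrangian germs and is transverse to the other. Then the reduced pair has a stably equivalent local generating function.
\end{lemma}

\begin{proof}
Choose a chart in which the first germ is the zero section of $T^*(\mb R^{d'}\times\mb R^{d''})$ and the coisotropic submanifold is $\{p''=0\}$. The shears $(q,p)\mapsto(q+\mathsf Bp,p)$, with $\mathsf B$ symmetric, preserve both. After a generic shear, the second germ is the graph of some $dS$ and its reduction is a graph too. Together with transversality, this says that the Hessian of $S$ in $q''$ is nondegenerate. The Morse lemma with parameters splits $S$ into a generating function of the reduced pair and a nondegenerate quadratic form in $q''$.
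\end{proof}

\begin{prop}\label{prop:local}
Let $\oo$ be a critical orbit of $G$ over $x\in\Fix(\psi)$. The germ of $G$ at $\oo$ on the quotient by $K$ has nullity $\dim\ker(d\psi_x-1)$, and its rational local homology has dimension $\dim HF^{\rm loc}(\psi,x;\mb Q)$. Consequently
\[
N(G_1)\ge N(\phi),\qquad N(G_0)=b_X.
\]
\end{prop}

\begin{proof}
Use coordinates $(v,\eta,y,\xi)$ on $Y$, and let $\Lambda,\Lambda'\subset T^*Y$ be the graphs of $dF$ and $-dP$. We reduce three times.

First, $\{p_\eta=0\}$ contains $\Lambda'$ and is transverse to $\Lambda$ by Lemma \ref{lem:F}. Second, $\{p_y=0,\ p_\xi=0\}$ contains the reduction of $\Lambda$. It is transverse to the reduction of $\Lambda'$ by Lemma \ref{lem:P} and the regularity of $\tau$. Identify $T^*V$ with $\overline V\times V$ by $(z,z')\mapsto(\frac12(z+z'),\omega(\cdot,z'-z))$. The two Lagrangians have now become
\[
\{(z,\Psi z):z\in V\}\qquad\text{and}\qquad\{(z,gz):z\in\mu^{-1}(\tau),\ g\in K\}.
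\]
Third, $\mu^{-1}(\tau)\times V$ contains the latter and is transverse to the former. Reducing along it leads to $\overline X\times V$.

At each stage $K$ acts freely near the intersection orbit, and both Lagrangians are invariant and lie in the zero level of the moment map. So the three reductions descend to the symplectic quotients by $K$, with the same containments and transversality. There the intersections are isolated. The first quotient is $T^*(Y/K)$, where the pair has generating function $F+P=G$. The last is $\overline X\times X$, where the pair is the graph of $\psi$ and the diagonal. The first assertion follows from Lemma \ref{lem:reduce}, (L1) and (L2).

By universal coefficients, $h(\oo)$ is at least the dimension of the rational local homology. It equals $1$ when the nullity is zero. This gives the last two formulas.
\end{proof}

\section{Boundary depth}\label{sec:depth}

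In this section $F$ is the function \eqref{eq:Fv} for $\Psi=\Phi^p$, and $S(\eta)=F(0,\eta)$.

\subsection{Separation of variables}

\begin{lemma}\label{lem:cont}
Let $D_t$, $t\in[0,1]$, be a smooth family of invariant functions on a unitary representation of $K$, with $\partial_tD_t$ bounded. Let $e(t)\ge0$ be continuous, and suppose that for some $\delta>0$
\[
|\nabla D_t|\le\delta\quad\Longrightarrow\quad|\partial_tD_t|\le1+e(t).
\]
Then $|D_1\circ\Theta-D_0|\le1+\int_0^1e(t)\,dt$ for an equivariant diffeomorphism $\Theta$. The same holds fibrewise for families parametrized by $v\in V$ and invariant under the diagonal action, if the hypotheses hold locally uniformly in $v$.
\end{lemma}

\begin{proof}
For $\delta'>0$, the vector field $-\partial_tD_t\,\nabla D_t/(|\nabla D_t|^2+\delta')$ is bounded and equivariant. Let $\Theta$ be its time-one map. Along its flow, $D_t$ changes at the rate $\delta'\,\partial_tD_t/(|\nabla D_t|^2+\delta')$. For small $\delta'$ this is at most $1+e(t)$ in absolute value. With parameters, take $\delta'$ to be a smooth function of $|v|^2$.
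\end{proof}

\begin{prop}\label{prop:split}
Put $C_0=4\rho^2+1$, which is independent of $p$.
\begin{enumerate}
\item There is an equivariant diffeomorphism $\Theta$ of $V\times W$, preserving $v$, with $|F(\Theta(v,\eta))-S(\eta)|\le C_0$.
\item After an equivariant diffeomorphism of $V\times W\times W$, the function $S(\eta)-S(\eta')$ differs from the Hermitian form $Q(\eta')-Q(\eta)$ by at most $2C_0+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D_t(\eta)=F(tv,\eta)$. At a critical point of $D_t$, Lemma \ref{lem:F} gives
\[
\partial_tD_t=\omega(v,\Phi^pz-z),\qquad tv=\tfrac12(z+\Phi^pz).
\]
If $\Phi^pz\ne z$, then both points lie in the ball of radius $\rho$. So $|\partial_tD_t|\le2\rho|v|$, and $\partial_tD_t=0$ if $t|v|>\rho$. Thus $|\partial_tD_t|\le e(t)=2\rho|v|\chi_0(t|v|)$ at critical points, where $0\le\chi_0\le1$ is continuous, equal to $1$ on $[0,\rho]$ and to $0$ beyond $2\rho$. We have $\int_0^1e\le4\rho^2$. Since $Q$ is nondegenerate and the $df_a$ are bounded, $\eta$ is bounded on $\{|\nabla D_t|\le1\}$. Compactness supplies $\delta$, locally uniformly in $v$, and Lemma \ref{lem:cont} applies.

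(2) Let $F^t$ be defined like $F$, with $tf_a$ in place of $f_a$. Put
\[
D_t(v,\eta,\eta')=F^t(v,\eta)-F^t(v,\eta').
\]
At a critical point of $D_t$, Lemma \ref{lem:F} says that $\eta$ and $\eta'$ come from two discrete orbits with the same $z_1+z_{m+1}$ and the same $z_{m+1}-z_1$. These orbits coincide, so $\eta=\eta'$ and $\partial_tD_t=0$. On $\{|\nabla D_t|\le1\}$ the variables $\eta,\eta'$ are bounded. On this set $\partial_tD_t$ vanishes for large $|v|$, because the $f_a$ have compact support. So Lemma \ref{lem:cont} applies with $e=0$. Now $D_0=Q(\eta')-Q(\eta)$. By (1), $D_1$ is within $2C_0$ of $S(\eta)-S(\eta')$ after an equivariant diffeomorphism.
\end{proof}

\subsection{The complex of $S$}

For an invariant upper semicontinuous function $D$ on a unitary representation, put
\[
\sC(D)=\Big(\bigoplus_{i\in\mb Z}C(\{D<i\eps\})\Big)\otimes_{\Bbbk[T]}O,
\]
where $T$ acts by the inclusions that raise $i$ by one. This is a torsion-free extended complex. Let $E=\sC(S)$. Round $S$ up to the step function $S^\flat=\eps(\lfloor S/\eps\rfloor+1)$, so that $\{S^\flat\le i\eps\}=\{S<i\eps\}$.

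\begin{lemma}\label{lem:kunneth}
There are quasi-isomorphisms
\[
\bC_n(G_0)\otimes_RE\to\bC_n(G_0\oplus S^\flat),\qquad(\sC(D)\otimes_RE)/T^n\to\sC(D\oplus S^\flat)/T^n.
\]
\end{lemma}

\begin{proof}
Take a chain in $\{\wt G_0<0\}$ and a chain in $\{S<i\eps\}$. Move the first into $\{\wt G_0<-i\eps\}$ by $\gamma_1^i$, and apply the product (C3). This defines the first map. Filtering by powers of $T$, it suffices to treat $n=1$.

The set $\{\wt G_0\oplus S^\flat<0\}$ is the union of the open sets $\{\wt G_0<-i\eps\}\times\{S<i\eps\}$. Any two of them meet inside $\{\wt G_0\oplus S^\flat<-\eps\}$. By excision, the homology of the window is the direct sum over $i$ of the homologies of the product pairs
\[
\big(\{\wt G_0<-i\eps\},\{\wt G_0<-(i+1)\eps\}\big)\times\big(\{S<i\eps\},\{S<(i-1)\eps\}\big).
\]
So the claim follows from (C3) in each truncation. The second map is the product (C3) itself, and the proof is the same.
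\end{proof}

Call two complexes \emph{$c$-close} if there are chain maps in both directions whose two composites equal $T^c$. If two functions differ by at most $c'\eps$ after an equivariant diffeomorphism, then inclusions of sublevel sets show that their complexes $\sC$ are $2c'$-close. The same holds for $\bC_n$ if the diffeomorphism involves only $(v,\eta)$ and preserves $v$, since it then commutes with $\Gamma$ and with the maps between truncations. Put
\[
c_0=2\big\lceil(2C_0+1)/\eps\big\rceil+2 .
\]
By \eqref{eq:eps}, $c_0\eps$ is bounded independently of $p$.

\begin{lemma}\label{lem:defect}
The complex $E$ has defect at most $c_0$.
\end{lemma}

\begin{proof}
Fix $O'$ and $x$. Let $q$ be an invariant Hermitian form, possibly degenerate. The pair $(\{q<i\eps\},\{q<(i-1)\eps\})$ has homology only for $i=1$. So a large ball in the negative eigenspace, whose dimension is even, gives compatible quasi-isomorphisms $R/T^n\to\sC(q)/T^n$. Hence $H(\sC(q)_x)=O'$ in even degree.

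If $D-q$ is bounded, then $\sC(D)_x$ is $c$-close to $\sC(q)_x$ for some $c$. Therefore $H(\sC(D)_x)$ is the direct sum of $O'$, in even degree, and a module killed by a power of $T$. This applies to $S$, giving $H(E_x)=O'\oplus\mathcal T$. It also applies to the function $D(v,\eta')=-S(\eta')$ on $V\times W$. So far the exponent of $\mathcal T$ may depend on $p$.

Choose $n>c_0$ with $T^n\mathcal T=0$, and let $\mathcal H$ be the homology of $(\sC(D)_x\otimes_{O'}E_x)/T^n$. By the K\"unneth theorem over $O'$, the module $\mathcal H$ contains $O'/T^n\oplus\mathcal T$. By Lemma \ref{lem:kunneth}, $\mathcal H$ is the homology of $\sC(D\oplus S^\flat)_x/T^n$. By Proposition \ref{prop:split}(2), $\sC(D\oplus S^\flat)$ is $c_0$-close to the complex of a Hermitian form. So multiplication by $T^{c_0}$ on $\mathcal H$ factors through $O'/T^n$, and $T^{c_0}\mathcal H$ is cyclic. Its submodule $T^{c_0}O'/T^n\oplus T^{c_0}\mathcal T$ is then cyclic too. The first summand is nonzero, so $T^{c_0}\mathcal T=0$.
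\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Recall that $G_p=F+P$ and $G_0=f_0+P$, where $P$ does not involve $\eta$. By Proposition \ref{prop:split}(1), $G_p\circ\Theta$ differs from $G_0\oplus S^\flat$ by at most $C_0+1+\eps$. So $\bC_n(G_p)$ is $c_0$-close to $\bC_n(G_0\oplus S^\flat)$, whose homology is $H(\bC_n(G_0)\otimes_RE)$ by Lemma \ref{lem:kunneth}.

By Lemma \ref{lem:size} and Proposition \ref{prop:local}, $\bH_n(G_0)$ has length at most $b_Xn$ and is generated by $2b_X$ elements. Let $A=A(2b_X,r)$. Proposition \ref{prop:alg} and Lemma \ref{lem:defect} give
\[
\len T^{(A+1)c_0}\bH_n(G_p)\le\len T^{Ac_0}H(\bC_n(G_0)\otimes_RE)\le b_Xn .
\]
Take $c=(A+1)c_0$.
\end{proof}

\section{$\mb Z/p$-symmetry and the Smith inequality}\label{sec:smith}

\subsection{The cyclic action}

We work with $G_p$, so $m=pm_1$ and $f_{a+m_1}=f_a$. Extend $w$ to all $a\in\mb Z$ by $w_{a+m}=\exp(\xi)w_a$. Off the walls there is a unique chain with these midpoints and with $z_{a+m}=\exp(\xi)z_a$. For this chain $\frac12\omega(z_1,z_{m+1})=\sum_j\tan(\pi\xi_j)|v_j|^2$. Therefore
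\begin{equation}\label{eq:sym}
G_p=\sum_{a=1}^m\Big(f_a(w_a)-\tfrac12\omega(z_a,z_{a+1})\Big)+\frac1\pi\sum_{j,k}(k-\xi_j)|\hat y_{jk}|^2+\tau(\xi).
\end{equation}
The summands of the first sum are $m$-periodic in $a$. Off the walls, define a map $\sigma$ preserving $\xi$ by
\[
(\sigma w)_a=\exp(-\xi/p)\,w_{a+m_1},\qquad\hat y_{jk}\mapsto-e^{-2\pi ik/p}\,\hat y_{jk}.
\]
It commutes with $K$, preserves \eqref{eq:sym}, and satisfies $\sigma^p=1$. For $\gamma\in\Gamma$ put $\sigma_\gamma=\exp(\gamma/p)\sigma$. This depends only on $\gamma$ modulo $p\Gamma$.

\begin{lemma}\label{lem:fixed}
The map $\sigma$ extends smoothly to $Y$. If $J$ is large enough, the fixed set of $\sigma_\gamma$ is equivariantly diffeomorphic to a truncation for $G_1$, with multiplier $\xi'=(\xi-\gamma)/p$. On it $G_p=pG_1+\tau(\gamma)$.
\end{lemma}

\begin{proof}
Let $\ell_1(w)=w_1-w_2+\dots+w_{m_1}$. Since $m$ and $m_1$ are odd,
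\[
\ell(\sigma w)=\exp(-\xi/p)\big(-\ell(w)+(1+\exp\xi)\ell_1(w)\big).
\]
So on the wall $\xi_j=k$, the map $\sigma$ multiplies $v_j$ by $-e^{-2\pi ik/p}$. The poles in the formula for $y_{jk}\circ\sigma$ therefore cancel, and $\sigma$ is smooth. It is linear on the fibres over $B$, so the fixed set of $\sigma_\gamma$ is a vector subbundle.

Off the walls, a point is fixed by $\sigma_\gamma$ exactly when two conditions hold: $w_{a+m_1}=\exp(\xi')w_a$, and $\hat y_{jk}=0$ unless $k'=(k-\gamma_j)/p$ lies in $\frac12+\mb Z$. Take $w_1,\dots,w_{m_1}$, $\hat y'_{jk'}=\hat y_{jk}$ and $\xi'$ as the variables of $G_1$. As $k-\xi_j=p(k'-\xi_j')$, formula \eqref{eq:sym} and its analogue for $G_1$ give $G_p=pG_1+\tau(\gamma)$.

It remains to extend this identification across a wall $\xi_j=k$. On the fixed set $\ell=\sum_{s=0}^{p-1}(-\exp\xi')^s\ell_1$. If $k'\in\frac12+\mb Z$, the $j$-th component of $\ell$ equals $p$ times that of $\ell_1$ on the wall. The poles of $\hat y_{jk}$ and $\hat y'_{jk'}$ then agree, so $y_{jk}-y'_{jk'}$ is a smooth function of $(w,\xi)$. Otherwise the $j$-th component of $\ell$ vanishes on the wall, and $\hat y_{jk}=0$ expresses $y_{jk}$ smoothly in terms of $(w,\xi)$. In both cases we obtain a smooth injective bundle map, whose image is the fixed subbundle by continuity.
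\end{proof}

\begin{lemma}\label{lem:idle}
Let $p$ be idle. The critical orbits of $G_p$ are exactly the critical orbits of $G_1$ in the fixed sets of the $\sigma_\gamma$, $\gamma\in\Gamma/p\Gamma$. Each occurs once, and has the same $h$ for both functions. In particular $N(G_p)=N(G_1)$.
\end{lemma}

\begin{proof}
A critical point of the restriction of $G_p$ to a fixed set is a critical point of $G_p$, by symmetry. Conversely, let $(z,\xi)$ describe a critical point of $G_p$. The point $[z]\in X$ is fixed by $\phi^p$, hence by $\phi$. So $\Phi z=\exp(\xi')z$ for some $\xi'$. As $K$ acts freely at $z$, the element $\gamma=\xi-p\xi'$ lies in $\Gamma$. Our point is the critical point $(z,\xi')$ of $G_1$ in the fixed set of $\sigma_\gamma$. Freeness also shows that $\gamma$ is unique modulo $p\Gamma$.

Near this orbit, pass to the quotient by $K$. Since $p$ is idle, $d\phi^p-1$ and $d\phi-1$ have the same kernel at $[z]$. By Proposition \ref{prop:local}, $G_p$ and its restriction to the fixed submanifold have the same nullity. So the kernel of the Hessian of $G_p$ is tangent to the fixed submanifold. By invariance, the Hessian is then nondegenerate in the normal directions and $G_p$ is critical along the normal fibres. The Morse lemma with parameters shows that $G_p$ is stably equivalent to its restriction, as in the shifting argument of \cite{GM}.
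\end{proof}

\subsection{Perfect windows}

We use the Smith inequality \cite[Chapter III]{Bredon} in the following form. Let $\mb Z/p$ act smoothly on a manifold $Z$, preserving an open subset $Z'$. If $\dim H(Z,Z';\mb F_p)$ is finite, then it is at least $\dim H(Z^{\mb Z/p},Z'^{\,\mb Z/p};\mb F_p)$. Put $\eps_0=\eps_0(G_1)$, the constant of Lemma \ref{lem:morse}(3).

\begin{prop}\label{prop:perfect}
Let $p$ be idle. Let $\alpha\le\beta$ be slow functions forming a compact window for $\wt G_p$, with $\beta-\alpha\le p\eps_0$. Then
\[
\dim H(\wt G_p;\alpha,\beta)=h(\wt G_p;\alpha,\beta).
\]
\end{prop}

\begin{proof}
Let $(U,U')$ be the pair of sublevel sets in a large truncation. It is invariant under $K$ and $\sigma$. To make the $K$-action free, we multiply by $\mathcal P=(\mb C^p\setminus0)^r$. The $\nu$-th circle of $K$ acts by scalars on the $\nu$-th factor. The generator $\sigma$ acts on each factor by the diagonal matrix listing all $p$-th roots of unity. Let $(Z,Z')=((U,U')\times\mathcal P)/K$.

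By (C1) and the exact sequence of $(\mb C^p,\mb C^p\setminus0)$, each factor of $\mathcal P$ at most doubles $\dim H^K$. With (C2) this gives
\[
\dim H(Z,Z')\le2^r\dim H^K(U,U')<\infty .
\]
A point of $Z$ is fixed by $\sigma$ when a representative is fixed by some $\sigma_\gamma$, and $\gamma\in\Gamma/p\Gamma$ is then unique. The fixed set of $\sigma_\gamma$ in $\mathcal P$ is $(\mb C\setminus0)^r=K\times\mb R^r$. Hence
\[
(Z,Z')^{\mb Z/p}\cong\bigsqcup_{\gamma\in\Gamma/p\Gamma}(U^{\sigma_\gamma},U'^{\,\sigma_\gamma})\times\mb R^r .
\]
By Lemma \ref{lem:fixed} and the choice of $\kappa$, each pair $(U^{\sigma_\gamma},U'^{\,\sigma_\gamma})$ is a compact window for $G_1$ of height at most $\eps_0$. By Lemma \ref{lem:morse}(2),(3) and Lemma \ref{lem:idle}, the ordinary homology of the fixed pair has dimension $2^rh(\wt G_p;\alpha,\beta)$.

The Smith inequality now gives $\dim H^K(U,U')\ge h(\wt G_p;\alpha,\beta)$. The opposite inequality is Lemma \ref{lem:morse}(1).
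\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $s<t<t'$ be regular values of $\wt G_p$ with $t'-s\le p\eps_0$. Let $\beta_L$ be the functions \eqref{eq:exhaust} for the window $(s,t')$. Apply Proposition \ref{prop:perfect} to the three windows of the triple $s\le\min(t,\beta_L)\le\beta_L$. The count $h$ is additive, so the long exact sequence of this triple breaks into short ones. Letting $L\to\infty$, we obtain an exact sequence
\[
0\to H(\wt G_p;s,t)\to H(\wt G_p;s,t')\to H(\wt G_p;t,t')\to0 .
\]
Now let $n\eps\le p\eps_0$. Subdividing $(-\eps,0)$ and using Lemma \ref{lem:thin} gives $\dim_{\mb F}\bH_1=N(G_p)$. It follows that $\bH_n$ has length $nN(G_p)$. Moreover $\bH_n\to\bH_{n-1}$ is onto and $0\to\bH_{n-1}\to\bH_n\to\bH_1\to0$ is exact, so $\bH_n/T\bH_n=\bH_1$.

Thus $\bH_n$ is an $O/T^n$-module with $N(G_p)$ generators and length $nN(G_p)$. It is therefore free of rank $N(G_p)$. Finally, $N(G_p)=N(G_1)\ge N(\phi)$ by Lemma \ref{lem:idle} and Proposition \ref{prop:local}.
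\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume $N(\phi)\ge b_X+1$. Let $p$ be an idle prime and put $n=\lfloor p\eps_0/\eps\rfloor$. Let $c$ be the integer of Theorem \ref{thm:depth}. If $n>c$, then Theorems \ref{thm:growth} and \ref{thm:depth} give
\[
(b_X+1)(n-c)\le\len T^c\bH_n(G_p)\le b_Xn .
\]
So $n\le(b_X+1)c$ in every case. Hence
\[
p\,\eps_0\le(n+1)\eps\le(b_X+1)C+2|\tau(\gamma_*)| .
\]
Neither $\eps_0$ nor the right-hand side depends on $p$. So there are only finitely many idle primes.

Since $\Fix(\phi)$ is finite, the eigenvalue condition in the definition of an idle prime holds for all large $p$. Therefore $\Fix(\phi^p)\ne\Fix(\phi)$ for all large primes $p$. Any point of $\Fix(\phi^p)\setminus\Fix(\phi)$ is a simple periodic point of period $p$. This proves Theorem \ref{thm:main}. \qed

\end{document}
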